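\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{axiom}{\sc Axiom}
\newtheorem{defn}{\sc Definition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{cor}{\sc Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\title{\bf Revealed Common Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Which distributions of bids in a first-price auction can come from bidders who share a common value? I answer this for any number of possibly asymmetric bidders whose bids have a positive density, with no assumption on the prior or the information structure. A distribution can be rationalized if and only if no profile of unilateral deviations always wins the object at a lower total cost. With two bidders, or with symmetric bids, it is enough to compare monotone transformations of the bids with their inverses. For independent and identically distributed bids the test reduces to the convexity of one function. A second convexity condition characterizes which of these distributions are limits of Wilson's mineral-rights model.
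\end{abstract}

\section{Introduction}

The common value auction of Wilson (1977) and Milgrom and Weber (1982) is the standard model of bidding for an asset of uncertain worth. Its implications for an analyst who sees only bids are much less understood than those of private values. Guerre, Perrigne and Vuong (2000) and Li, Perrigne and Vuong (2002) characterize the bid distributions generated by independent and by affiliated private values. For common values, the central result goes in one direction. Laffont and Vuong (1996) show that, with a fixed number of symmetric bidders and affiliated signals, every distribution generated by common values is also generated by private values. This leaves the converse problem of describing the distributions that common values can generate. In this paper, I solve that problem for bid distributions with a positive density.

The analyst observes the joint distribution of bids in a first-price auction with $n$ bidders. She does not observe values, and the number of bidders does not vary. Her hypothesis is that the object has the same nonnegative value to everyone and that the bidders play an equilibrium. Signals may be multidimensional, asymmetric and arbitrarily correlated.

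My main result is that a single axiom, ``No Cheaper Cover'' (NCC), exhausts this hypothesis (Theorem \ref{main}). Assign a deviation to each bidder, and evaluate each one against the rivals' original bids. Suppose that, at every bid profile, the deviators' winning probabilities sum to at least one. Together they then collect at least the value of the object, whatever it is, so in equilibrium they cannot pay less than the observed revenue. The converse is the substantive part. From this restriction on payments alone, I construct a value and an information structure that generate the data exactly.

With two bidders, or with symmetric bids, only a simple family of deviations has to be checked. One bidder raises his bids by a monotone function, and another lowers his by its inverse (Theorem \ref{paths}). It follows that in a two-bidder auction each bidder wins with probability one half at every price, however unequal their information. The construction also gives sharp bounds on the expected value in closed form (Proposition \ref{bounds}).

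When bids are independent and identically distributed, let $p(q)$ be the expected payment from the bid of rank $q\in[0,1]$. Independent private values require $p$ to be convex in the winning probability $q^{n-1}$. I show that common values require exactly that $p$ be convex in $q$ (Theorem \ref{iid}). The distribution is a limit of mineral-rights equilibria, in which signals are independent given the value, exactly when $(\int_0^q\sqrt{p'})^{2/n}$ is convex (Theorem \ref{mineral}). The three conditions coincide with two bidders. With three bidders they are strictly nested, so some private value data cannot even be approximated by the mineral-rights model.

\section{Related Literature}

Tests of common against private values usually bring in further data, such as variation in the number of bidders (Athey and Haile, 2002; Haile, Hong and Shum, 2003) or realized values (Hendricks, Pinkse and Porter, 2003). Other work obtains identification from functional restrictions or bidder covariates (Li, Perrigne and Vuong, 2000; Gimenes and Guerre, 2019). Athey and Haile (2007) survey the field. My question comes before identification, since it asks whether any common value model fits the bids.

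The closest work is Syrgkanis, Tamer and Ziani (2017). Building on Bergemann and Morris (2016), they show that, for finite sets of bids and values, the priors consistent with a bid distribution under some information structure are the solutions of a linear program. I use the same reduction to obedience constraints. Their program has a variable for each value and each observed profile of bids, and it is solved numerically. I eliminate the unknown value and obtain restrictions on the bids themselves, with a continuum of bids. Bergemann, Brooks and Morris (2017) study the forward problem and find the lowest distribution of the winning bid for a given prior. The upper bound in Proposition \ref{bounds} is an instance of their uniform upward deviation; its sharpness given all the bids is new.

The form of the axiom comes from revealed preference theory in the tradition of Afriat (1967). One balances a collection of perturbations so that the unknown payoffs cancel, and recovers those payoffs by a theorem of the alternative. Mensch (2025) uses this technique to test Bayesian persuasion, and Nau and McCardle (1990) use a related duality for correlated equilibrium. On a finite grid, Farkas' lemma would give an analogue of NCC directly. The additional work here is the reduction to monotone deviations, which uses the theorem of Strassen (1965), and the construction of an exact equilibrium in the continuum.

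Equal chances of winning have been found for particular information structures. Engelbrecht-Wiggans, Milgrom and Weber (1983) show that an informed bidder's bid has the same distribution as the highest uninformed bid. For two bidders with monotone strategies, as in Parreiras (2006), the conclusion of Corollary \ref{coin} follows from equating the two first-order conditions. The corollary needs no assumption on signals or strategies.

\section{Preliminaries}

There are $n\ge2$ risk-neutral bidders. Each submits a nonnegative bid, and the highest bidder receives the object and pays his bid. Write $B=(B_1,\dots,B_n)$ for the bids, $M_i=\max_{j\ne i}B_j$ for the highest bid of $i$'s rivals, $W=\max_iB_i$ for the price, and $R=\E[W]$ for revenue.

\begin{defn}
A \emph{bid dataset} is a distribution $G$ of $B$ on a cube $[\ell,h]^n$, $0\le\ell<h<\infty$, with a density that is positive almost everywhere.
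\end{defn}

\begin{defn}
The dataset is \emph{consistent with common values} if there are an integrable value $V\ge0$, common to all bidders, signals jointly distributed with $V$, and a Bayes--Nash equilibrium, possibly mixed, whose bids have distribution $G$.
\end{defn}

A \emph{deviation} is a Borel map $\delta:[\ell,h]\to[\ell,h]$. Bidding $\ell$ amounts to withdrawing and bidding $h$ wins for sure, so bids outside the interval can be ignored. Ties have probability zero under every deviation, because $G$ has a density. Bidder $i$'s expected payment under $\delta$ is
\[
P_i(\delta)=\E\big[\delta(B_i)\1\{\delta(B_i)>M_i\}\big],
\]
and $R=\sum_iP_i(\id)$. The dataset is consistent with common values if and only if there is a $G$-integrable function $v\ge0$ such that, for all $i$ and $\delta$,
\begin{equation}\label{obey}
\E\big[v(B)\big(\1\{\delta(B_i)>M_i\}-\1\{B_i>M_i\}\big)\big]\le P_i(\delta)-P_i(\id).
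\end{equation}
Given an equilibrium, take $v(B)=\E[V\mid B]$; a bidder can always replace his bid $b$ by $\delta(b)$. Given $v$, let $V=v(B)$ and let $i$'s signal be $B_i$. Then \eqref{obey} says that bidding one's signal is an equilibrium.

\section{Illustrative Example}

\noindent\textbf{Example 1:} Two bidders bid independently on $[0,1]$. The bid $B_1$ is uniform, and $B_2$ has distribution function $b^2$. These are the equilibrium bids for private values $\frac32B_1$ and $2B_2$. Expected payments are
\[
P_1(\delta)=\int_0^1\delta(b)^3\,db,\qquad P_2(\delta)=\int_0^1 2b\,\delta(b)^2\,db,
\]
so $R=\frac14+\frac12=\frac34$.

Suppose that the same bids came from a common value. The equilibrium payoffs would sum to $\E[V]-\frac34$. Now let bidder 1 consider replacing $b$ by $\sqrt b$, and let bidder 2 separately consider replacing $b$ by $b^2$. The first deviation wins when $\sqrt{B_1}>B_2$, and the second wins when $B_2^2>B_1$. Almost surely, exactly one of these events occurs. The two deviations therefore collect $\E[V]$ between them, and they cost $\frac25+\frac13=\frac{11}{15}<\frac34$. At least one is profitable, so no common value model generates these bids. The analyst cannot tell which bidder gains, since that depends on $V$, but she does not need to.

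\section{Rationalization of Common Values}

\subsection{Axiomatization}

In general the deviations must be allowed to be random. A \emph{random deviation} of bidder $i$ draws a new bid $\tilde B_i\in[\ell,h]$ from a distribution that depends only on $B_i$. Let $\Psi_i(b,x)=\Pr(\tilde B_i>x\mid B_i=b)$. A profile of random deviations is a \emph{cover} if
\begin{equation}\label{cover}
\sum_{i=1}^n\Psi_i(B_i,M_i)\ge1\quad\text{almost surely.}
\end{equation}

\begin{axiom}[No Cheaper Cover (NCC)]
Every cover satisfies
\[
\sum_{i=1}^n\E\big[\tilde B_i\1\{\tilde B_i>M_i\}\big]\ge R.
\]
\end{axiom}

To see which covers matter, let $g_i(b,m)$ be the density of $(B_i,M_i)$, and set
\[
e_i(b,x)=x\int_\ell^xg_i(b,m)\,dm,\qquad c_i(b,x)=\frac{\partial e_i(b,x)}{\partial x}\ge0.
\]
Thus $P_i(\delta)=\int e_i(b,\delta(b))\,db$. Let $\Delta=\{(y,w):\ell\le y\le w\le h\}$, and think of a point of $\Delta$ as the interval between a losing bid $y$ and a winning bid $w$. Define two finite measures on $\Delta$:
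\[
\sigma_i(dy,dw)=c_i(w,y)\,dy\,dw,\qquad\kappa_i(dy,dw)=c_i(y,w)\,dy\,dw.
\]
The first is the marginal saving from lowering a bid of $w$ past $y$. The second is the marginal cost of raising a bid of $y$ past $w$. Integrating $c_i$ gives
\begin{equation}\label{pay}
P_i(\delta)-P_i(\id)=\kappa_i\{w<\delta(y)\}-\sigma_i\{y>\delta(w)\}.
\end{equation}
Likewise, a random deviation changes $i$'s expected payment by
\begin{equation}\label{payr}
\int\Psi_i(y,w)\,d\kappa_i-\int\big(1-\Psi_i(w,y)\big)\,d\sigma_i.
\end{equation}

A \emph{test function} is a bounded Borel function $U:\Delta\to\mathbb{R}_+$ that is nondecreasing in $y$ and nonincreasing in $w$. Given test functions $U_1,\dots,U_n$, let
\begin{equation}\label{D}
D_i(y,w)=\min_{j\ne i}\Big\{U_j(y,w)+\sum_{k\ne i,j}U_k(\ell,w)\Big\}.
\end{equation}
Read $U_j(y,w)$ as the probability that $j$ raises a bid of $y$ above $w$. Then $D_i(y,w)$ is a probability with which $i$ can lower a winning bid of $w$ below $y$ without violating \eqref{cover}, whoever the runner-up is and however low the other bids are.

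\subsection{Main Theorem}

\begin{theorem}\label{main}
For any bid dataset, the following are equivalent.
\begin{enumerate}
\item[(a)] The dataset is consistent with common values.
\item[(b)] The dataset satisfies NCC.
\item[(c)] For all test functions $U_1,\dots,U_n$,
\begin{equation}\label{LP}
\sum_{i=1}^n\int D_i\,d\sigma_i\le\sum_{i=1}^n\int U_i\,d\kappa_i.
\end{equation}
\end{enumerate}
\end{theorem}

Condition (c) depends on the data only through the $n$ bivariate distributions of $(B_i,M_i)$. Given full support, nothing else about the losing bids affects consistency.

Sufficiency is proved by treating value as a mass to be placed on bid profiles. To stop a winner from lowering his bid, enough value must lie where the runner-up is close behind him. To stop a loser from raising his bid, not too much value may lie where the winner is close ahead of him. The first requirement is a demand, $\sigma_i$, and the second is a capacity, $\kappa_k$. Demand at an interval $[y,w]$ can be served by capacity at any subinterval $[y',w']$, by placing value where the winner bids $w$ and the loser bids $y'$. Condition (c) guarantees that all demand can be served.

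In the two leading cases, the test takes the form of Example 1. A \emph{raise} is a nondecreasing deviation $\psi$ with $\psi(b)\ge b$ for all $b$. Its \emph{cut} is $\psi^-(w)=\inf\{y:\psi(y)\ge w\}$. The dataset is \emph{symmetric} if $G$ is invariant under permutations of the bidders, and in that case I drop the subscripts.

\begin{theorem}\label{paths}
\begin{enumerate}
\item[(a)] A dataset with two bidders is consistent with common values if and only if, for every raise $\psi$,
\[
P_1(\psi)+P_2(\psi^-)\ge R\quad\text{and}\quad P_2(\psi)+P_1(\psi^-)\ge R.
\]
\item[(b)] A symmetric dataset is consistent with common values if and only if, for every raise $\psi$,
\begin{equation}\label{sym}
P(\psi)+P(\psi^-)-2P(\id)\ge\frac{n-2}{n}\,\E\big[W\1\{W\le\psi(\ell)\}\big].
\end{equation}
\end{enumerate}
\end{theorem}

The sum $P_j(\psi)+P_i(\psi^-)$ is the integral of $e_j(y,w)\,dy+e_i(w,y)\,dw$ along the completed graph of $\psi$. Part (a) thus says that the diagonal is a shortest monotone path across the square of bids. The right-hand side of \eqref{sym} appears because, at prices below $\psi(\ell)$, all $n-1$ losers overtake the winner, which leaves room for him to withdraw more often.

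\begin{cor}\label{coin}
If a dataset with two bidders is consistent with common values, then each bidder wins with probability $\frac12$ conditional on almost every price.
\end{cor}

Symmetric data satisfy this restriction automatically, but they can still fail the test.

\medskip
\noindent\textbf{Example 2:} A public coin makes one of two bidders weak and the other strong. Their bids are then independent, with distribution functions $b$ and $b^6$ on $[0,1]$. This is an equilibrium when their private values are $\frac76$ and $2$ times their respective bids. The analyst does not see the coin, and observes the symmetric density $3(b_1^5+b_2^5)$. Here $c(b,x)=6b^5x+\frac72x^6$, and the density of $\kappa-\sigma$ is
\[
\tfrac72(w^6-y^6)-6wy(w^4-y^4)=(w-y)\big(-3y^5+O(w-y)\big).
\]
It is negative on the triangle $\{s\le y<w\le t\}$ when $s>0$ and $t$ is close to $s$. By \eqref{pay}, the raise that moves all bids in $[s,t]$ to $t$ violates \eqref{sym}.

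\subsection{Partial identification}

\begin{proposition}\label{bounds}
Suppose that the dataset is consistent with common values, and let $\bar V=(nh-R)/(n-1)$. Every rationalization has $R\le\E[V]\le\bar V$, and every number in $[R,\bar V)$ equals $\E[V]$ in some rationalization.
\end{proposition}

Losing bids can therefore refute the model, but they cannot narrow the bounds on its mean. In particular, bids alone never show that the bidders earn rents. For instance, independent uniform bids on $[0,1]$ by two bidders are rationalized both by $V=2\min_iB_i$ and by $V=2\max_iB_i$, and these attain the two bounds.

\section{Independent Bids}

Suppose now that bids are independent and identically distributed (i.i.d.), with quantile function $\beta$. The expected payment from the bid of rank $q$ is
\[
p(q)=\beta(q)\,q^{n-1}.
\]
The function $\beta$ is the inverse of an absolutely continuous function with an almost everywhere positive derivative. Hence $\beta$ and $p$ are absolutely continuous.

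\begin{theorem}\label{iid}
An i.i.d.\ dataset is consistent with common values if and only if $p$ is convex. A dataset with two independent bids is consistent with common values if and only if the bids are identically distributed and $p$ is convex.
\end{theorem}

Up to regularity and strictness, the condition of Guerre, Perrigne and Vuong (2000) for independent private values is that
\[
\xi(q)=\frac{p'(q)}{(n-1)q^{n-2}}
\]
be increasing. With two bidders this is the condition of Theorem \ref{iid}, so allowing arbitrary information about a common value adds no new i.i.d.\ datasets. With more bidders it does. Value can then be placed according to the third-highest bid, which separates the event that deters a winner from the event that tempts a given loser.

\medskip
\noindent\textbf{Example 3:} Let $n=3$ and $\beta(q)=q-aq^2$, with $0\le a\le\frac12$. Then $p''(q)=6q(1-2aq)\ge0$, so all these datasets are consistent with common values. But $\xi(q)=\frac32q-2aq^2$ is increasing only if $a\le\frac38$.

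\section{The Mineral-Rights Model}

In the \emph{mineral-rights model}, the value $V\ge0$ is integrable, and the signals are i.i.d.\ given $V$, with densities that have the monotone likelihood ratio property. The bidders use a common, strictly increasing equilibrium strategy. Informative signals are correlated through $V$, so this model never generates independent bids exactly. The correlation can be arbitrarily weak, however, as when most tracts are dry and a few are very valuable. The relevant question is thus one of approximation.

\begin{defn}
A dataset is a \emph{mineral-rights limit} if it is the weak limit of the equilibrium bid distributions of a sequence of mineral-rights models whose bids are uniformly bounded.
\end{defn}

\begin{theorem}\label{mineral}
An i.i.d.\ dataset is a mineral-rights limit if and only if
\[
\Phi(q)=\Big(\int_0^q\sqrt{p'(t)}\,dt\Big)^{2/n}
\]
is convex on $[0,1]$. In that case, models in which $V$ takes two values suffice.
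\end{theorem}

With two bidders, the condition is again that $p$ be convex. With more, it is stronger than monotonicity of $\xi$. A higher bid raises the value of a tie partly because it makes the remaining rivals' signals less discouraging, and this effect persists at all higher bids. So once $\xi$ has risen, it cannot level off.

\medskip
\noindent\textbf{Example 3, Revisited:} Let $\Theta(q)=\int_0^q\sqrt{2t\,\xi(t)}\,dt$. Convexity of $\Phi=\Theta^{2/3}$ means $\Theta\Theta''\ge\frac13(\Theta')^2$. When $a=\frac38$ we have $\xi'(1)=0$, so $\Theta''(1)=\frac12\Theta'(1)$. Also $\Theta(1)<\frac23\Theta'(1)$, since $\xi$ is increasing. The condition therefore fails strictly at $q=1$, and it continues to fail for slightly smaller $a$. These datasets come from independent private values, and no sequence of mineral-rights models with bounded bids approaches them.

\section{Discussion and Extensions}

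\subsection{Symmetric affiliated signals}

NCC holds for the bids of any regular symmetric model of Milgrom and Weber (1982), including affiliated private values. Their first-price equilibrium (Theorem 14) depends only on the distribution of the signals $X_i$ and on the nondecreasing function $\bar v(x)=\E[V_1\mid X_1=\max_{j\ne1}X_j=x]$. Giving every bidder the value $\bar v(\max_iX_i)$ changes neither. This is the device behind the maximum game of Bulow and Klemperer (2002). The refutations above therefore rest on departures from that class: asymmetry in Example 1, failure of affiliation in Example 2, and the added requirement of conditional independence in Theorem \ref{mineral}.

\subsection{All-pay auctions}

The proof of Theorem \ref{main} uses the payment rule only through \eqref{pay} and \eqref{payr}, with $c_i$ nonnegative and integrable. It therefore applies when all bidders pay their bids. The dependence among bids then drops out of the test.

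\begin{proposition}\label{allpay}
A symmetric dataset with $\ell=0$ is consistent with a common value all-pay auction if and only if the distribution function of $B_1$ is concave on $[0,h]$ and $\E[B_1\mid B_1\le x]\le x/n$ for all $x\in(0,h]$.
\end{proposition}

\section{Conclusion}

The common value hypothesis can be refuted from bids alone, with a fixed number of bidders and no assumption about what they know. Every refutation is a profile of deviations that wins the object for less than the observed revenue.

Three questions remain. I have assumed a positive density, which excludes the atoms created by a binding reserve price. With three or more asymmetric bidders, Theorem \ref{main} is a complete characterization, but I do not know whether test functions taking only the values zero and one suffice, as they do in Theorem \ref{paths}. Finally, Theorem \ref{mineral} describes the limits of the mineral-rights model only among independent bids.

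\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Afriat, S. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review} 8.

Athey, S., and P. Haile (2002). Identification of standard auction models. \emph{Econometrica} 70.

Athey, S., and P. Haile (2007). Nonparametric approaches to auctions. \emph{Handbook of Econometrics} 6A.

Bergemann, D., B. Brooks, and S. Morris (2017). First-price auctions with general information structures: Implications for bidding and revenue. \emph{Econometrica} 85.

Bergemann, D., and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11.

Bulow, J., and P. Klemperer (2002). Prices and the winner's curse. \emph{RAND Journal of Economics} 33.

Engelbrecht-Wiggans, R., P. Milgrom, and R. Weber (1983). Competitive bidding and proprietary information. \emph{Journal of Mathematical Economics} 11.

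Gimenes, N., and E. Guerre (2019). Nonparametric identification of an interdependent value model with buyer covariates from first-price auction bids. arXiv:1910.10646.

Guerre, E., I. Perrigne, and Q. Vuong (2000). Optimal nonparametric estimation of first-price auctions. \emph{Econometrica} 68.

Haile, P., H. Hong, and M. Shum (2003). Nonparametric tests for common values at first-price sealed-bid auctions. NBER Working Paper 10105.

Hendricks, K., J. Pinkse, and R. Porter (2003). Empirical implications of equilibrium bidding in first-price, symmetric, common value auctions. \emph{Review of Economic Studies} 70.

Kamae, T., U. Krengel, and G. O'Brien (1977). Stochastic inequalities on partially ordered spaces. \emph{Annals of Probability} 5.

Laffont, J.-J., and Q. Vuong (1996). Structural analysis of auction data. \emph{American Economic Review, Papers and Proceedings} 86.

Li, T., I. Perrigne, and Q. Vuong (2000). Conditionally independent private information in OCS wildcat auctions. \emph{Journal of Econometrics} 98.

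Li, T., I. Perrigne, and Q. Vuong (2002). Structural estimation of the affiliated private value auction model. \emph{RAND Journal of Economics} 33.

Mensch, J. (2025). Revealed Bayesian persuasion. arXiv preprint.

Milgrom, P., and R. Weber (1982). A theory of auctions and competitive bidding. \emph{Econometrica} 50.

Nau, R., and K. McCardle (1990). Coherent behavior in noncooperative games. \emph{Journal of Economic Theory} 50.

Parreiras, S. (2006). Affiliated common value auctions with differential information: The two bidder case. \emph{Games and Economic Behavior} 55.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36.

Syrgkanis, V., E. Tamer, and J. Ziani (2017). Inference on auctions with weak assumptions on information. arXiv:1710.03830.

Wilson, R. (1977). A bidding model of perfect competition. \emph{Review of Economic Studies} 44.
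\endgroup

\appendix
\section*{Appendix: Proofs}

Throughout, absolute continuity of a measure is with respect to Lebesgue measure.

\section{Proofs from Section 5}

\subsection{Proof of Theorem \ref{main}: Necessity}

\emph{(a) implies (b).} Inequality \eqref{obey} extends to random deviations by averaging. Sum it over the bidders for a given cover. The left-hand side is $\E[v(B)(\sum_i\Psi_i(B_i,M_i)-1)]$, which is nonnegative. The right-hand side is the total payment under the cover minus $R$.

\medskip
\noindent\emph{(b) implies (c).} Inequality \eqref{LP} is positively homogeneous, so assume $\sum_k\sup U_k\le1$. Then $1-D_i\ge\sup U_i$. Define
\[
\Psi_i(b,x)=\begin{cases}1-D_i(x,b),&\ell\le x<b,\\ U_i(b,x),&b\le x<h,\end{cases}
\]
with $\Psi_i=1$ for $x<\ell$ and $\Psi_i=0$ for $x\ge h$. This function is nonincreasing in $x$. Its right-continuous version defines a random deviation and differs from it at only countably many $x$ for each $b$. We may ignore this difference, since $(B_i,M_i)$, $\sigma_i$ and $\kappa_i$ all have densities.

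Consider a bid profile at which $i$ wins with bid $w$ and $j$ is the runner-up with bid $y$. The sum in \eqref{cover} is
\[
1-D_i(y,w)+U_j(y,w)+\sum_{k\ne i,j}U_k(b_k,w).
\]
It is at least one by \eqref{D}, because $U_k(b_k,w)\ge U_k(\ell,w)$. So the deviations form a cover, and NCC together with \eqref{payr} gives \eqref{LP}. $\square$

\subsection{Proof of Theorem \ref{main}: Sufficiency}

I use the following theorem (Strassen, 1965; Kamae, Krengel and O'Brien, 1977, Theorem 1). Let $\mu$ and $\kappa$ be probability measures on a Polish space with a closed partial order. If $\int f\,d\mu\ge\int f\,d\kappa$ for every bounded, measurable, nondecreasing $f$, then there is a coupling of $\mu$ and $\kappa$ under which the first coordinate is almost surely at least the second.

\begin{lemma}\label{transport}
Let $\mu$ and $\kappa$ be finite measures on $\Delta$ with $\int U\,d\mu\le\int U\,d\kappa$ for every test function $U$. Suppose that $\kappa$, the restriction of $\mu$ to $\{y>\ell\}$, and the $w$-marginal of $\mu$ are absolutely continuous. Then there is a measure $\pi$ on pairs $((y,w),(y',w'))\in\Delta^2$ such that:
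\begin{enumerate}
\item[(i)] the first marginal of $\pi$ is $\mu$, and the second is at most $\kappa$;
\item[(ii)] $y\le y'\le w'\le w$ holds $\pi$-almost everywhere;
\item[(iii)] the distribution of $(y',w)$ under $\pi$ is absolutely continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $\Delta$ by inclusion of intervals, so that test functions are the nonnegative, bounded, Borel, nonincreasing functions. Taking $U=1$ gives $\mu(\Delta)\le\kappa(\Delta)$. Let $\mu'$ be $\mu$ plus an atom of size $\kappa(\Delta)-\mu(\Delta)$ at the greatest element $(\ell,h)$. If $U$ is bounded, Borel and nonincreasing, then $U-U(\ell,h)$ is a test function, and so $\int U\,d\mu'\le\int U\,d\kappa$. The theorem above gives a coupling of $\mu'$ and $\kappa$ satisfying (ii). Multiplying it by the density $d\mu/d\mu'$ of the first coordinate gives (i) as well.

To obtain (iii), split $\pi$ into three parts. Where $w'=w$, the distribution of $(y',w)$ is at most $\kappa$. Where $w'<w$ and $y'=y$, we have $y>\ell$ almost everywhere, since $\kappa\{y=\ell\}=0$. On this part the distribution of $(y',w)$ is at most the restriction of $\mu$ to $\{y>\ell\}$.

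The remaining part has $y<y'$ and $w'<w$. It is covered by the countably many rectangles
\[
\{y<r,\ w>s\}\times\{y'>r,\ w'<s\},\qquad r,s\in\mathbb{Q},
\]
and (ii) holds at every point of each rectangle. Write this part of $\pi$ as a countable sum of nonzero measures, each carried by one rectangle. Replace each by the product of its two marginals on $\Delta$, divided by its mass. This preserves (i) and (ii). Under each new summand, $y'$ and $w$ are independent and have absolutely continuous distributions, which gives (iii).
\end{proof}

Now assume (c).

\medskip
\noindent\emph{Step 1: Assigning runners-up.} Let $\mathcal A$ be the set of families $\alpha=(\alpha_{ik})_{i\ne k}$ of nonnegative functions in $L^\infty(\Delta)$ with $\sum_{k\ne i}\alpha_{ik}=1$ for each $i$. This set is convex and weak$^*$ compact. For $\alpha\in\mathcal A$, define measures $\mu_k^\alpha$ on $\Delta$ by
\[
\int U\,d\mu_k^\alpha=\sum_{i\ne k}\int\big[\alpha_{ik}\,U(y,w)+(1-\alpha_{ik})\,U(\ell,w)\big]\,d\sigma_i.
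\]
For a profile $\mathbf U=(U_1,\dots,U_n)$ of test functions, let
\[
L(\alpha,\mathbf U)=\sum_k\Big[\int U_k\,d\kappa_k-\int U_k\,d\mu_k^\alpha\Big].
\]
This is linear in $\mathbf U$, and affine and weak$^*$ continuous in $\alpha$. Let $\alpha_{ij}=1$ at the first index $j$ that attains the minimum in \eqref{D}. Then $L(\alpha,\mathbf U)$ is the right-hand side of \eqref{LP} minus the left. Hence $\max_\alpha L(\alpha,\mathbf U)\ge0$ for every $\mathbf U$.

Take finitely many profiles $\mathbf U^1,\dots,\mathbf U^m$. The set $\{(L(\alpha,\mathbf U^r))_{r\le m}:\alpha\in\mathcal A\}$ is convex and compact. If it missed $\mathbb{R}^m_+$, separation would give weights $\lambda_r\ge0$ with $\max_\alpha L(\alpha,\sum_r\lambda_r\mathbf U^r)<0$, which is impossible. By compactness, a single $\alpha$ satisfies $L(\alpha,\mathbf U)\ge0$ for all $\mathbf U$. Fix it, and write $\mu_k=\mu_k^\alpha$.

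Setting all test functions but one to zero shows that $\mu_k$ and $\kappa_k$ satisfy the hypotheses of Lemma \ref{transport}. Let $\pi_k$ be the resulting measure, and let $Q_k(y,w)$ be the conditional distribution of $(y',w')$ given $(y,w)$.

\medskip
\noindent\emph{Step 2: Constructing the value.} For each $i$, define a finite measure $\nu_i$ on bid profiles as follows.
\begin{enumerate}
\item Draw $(y,w)$ from the finite measure $\sigma_i$, and then draw $j\ne i$ with probability $\alpha_{ij}(y,w)$.
\item Set $y_j=y$, and set $y_k=\ell$ for $k\ne i,j$.
\item Independently for each $k\ne i$, draw $(y_k',w_k')$ from $Q_k(y_k,w)$.
\item Set $b_i=w$, and set $b_k=y_k'$ for $k\ne i$.
\end{enumerate}
Let $\nu=\sum_i\nu_i$. Summed over $i\ne k$, the distribution of $(y_k,w)$ is $\mu_k$. Therefore the distribution of $((y_k,w),(y_k',w_k'))$ is $\pi_k$.

Fix $i$ and $j$. By (iii), each pair $(b_k,w)$ with $k\ne i$ has an absolutely continuous distribution. Given $w$, the bids $(b_k)_{k\ne i}$ are independent, because only $b_j$ depends on $y$. It follows that $\nu$ is absolutely continuous. Since $G$ has a positive density, $v=d\nu/dG$ exists, and it is nonnegative and $G$-integrable. By (ii), bidder $i$ is the unique highest bidder $\nu_i$-almost everywhere.

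\medskip
\noindent\emph{Step 3: Obedience.} Fix a deviation $\delta$. Under $\nu_i$ we have $M_i\ge y_j'\ge y$, and so
\begin{equation}\label{down}
\nu\{\delta(b_i)<M_i<b_i\}\ge\sigma_i\{y>\delta(w)\}.
\end{equation}
The profiles at which $k$ loses come from the measures $\nu_i$ with $i\ne k$. There $b_k=y_k'$ and $M_k=w\ge w_k'$, and so
\begin{equation}\label{up}
\nu\{b_k<M_k<\delta(b_k)\}\le\pi_k\{w'<\delta(y')\}\le\kappa_k\{w<\delta(y)\}.
\end{equation}
Take $k=i$ and subtract \eqref{down} from \eqref{up}. By \eqref{pay}, the result is \eqref{obey}. $\square$

\subsection{Proof of Theorem \ref{paths}}

With two bidders, $D_1=U_2$ and $D_2=U_1$. So \eqref{LP} holds if and only if $\int U\,d\sigma_i\le\int U\,d\kappa_j$ for every test function $U$ and both orderings $(i,j)$.

With symmetric data, taking $U_1=\dots=U_n=U$ in \eqref{LP} gives
\begin{equation}\label{symU}
\int\big[U(y,w)+(n-2)U(\ell,w)\big]\,d\sigma\le\int U\,d\kappa.
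\end{equation}
Conversely, bounding the minimum in \eqref{D} by the average over $j$ gives
\[
\sum_iD_i(y,w)\le\sum_k\big[U_k(y,w)+(n-2)U_k(\ell,w)\big].
\]
So \eqref{symU} for all $U$ implies \eqref{LP}.

In both cases the condition is now linear in a single test function. For a raise $\psi$, let $S_\psi=\{(y,w)\in\Delta:w\le\psi(y)\}$. Its indicator is a test function. Conversely, any test function is the integral over $t>0$ of the indicators of the sets $\{U>t\}$. Given $t$, the map
\[
\psi(y)=\sup\big(\{y\}\cup\{w:U(y,w)>t\}\big)
\]
is a raise. For every $y$, including $y=\ell$, the sections of $\{U>t\}$ and of $S_\psi$ differ in at most two points. It is therefore necessary and sufficient to check the indicators of the sets $S_\psi$. In the symmetric case, the condition becomes
\begin{equation}\label{symS}
\sigma(S_\psi)+(n-2)\,\sigma\{w\le\psi(\ell)\}\le\kappa(S_\psi).
\end{equation}
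By \eqref{pay},
\[
\kappa_j(S_\psi)=P_j(\psi)-P_j(\id),\qquad\sigma_i(S_\psi)=P_i(\id)-P_i(\psi^-).
\]
Under symmetry, $\sigma\{w\le x\}=\frac1n\E[W\1\{W\le x\}]$. Substituting gives both parts. $\square$

\subsection{Proof of Corollary \ref{coin}}

Let $\Gamma_i(b,x)=\int_\ell^xg_i(b,m)\,dm$, so that $\Gamma_i(b,b)$ is the density of the event that $i$ wins at price $b$. Let $\theta\ge0$ be smooth with compact support in $(\ell,h)$. For small $\varepsilon>0$, $\psi=\id+\varepsilon\theta$ is a raise. Since $g_j(y,w)=g_i(w,y)$,
\[
0\le\kappa_j(S_\psi)-\sigma_i(S_\psi)=\iint_{S_\psi}\big[\Gamma_j(y,w)-\Gamma_i(w,y)+(w-y)\,g_j(y,w)\big]\,dy\,dw.
\]
The last term contributes $o(\varepsilon)$, because $w-y=O(\varepsilon)$ on $S_\psi$ and the area of $S_\psi$ vanishes. Each $\Gamma_i(b,\cdot)$ is continuous and bounded by the marginal density of $B_i$ at $b$. Also $(w-\psi^-(w))/\varepsilon\to\theta(w)$ uniformly. Dividing by $\varepsilon$ and using dominated convergence gives
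\[
\int\theta(b)\big[\Gamma_j(b,b)-\Gamma_i(b,b)\big]\,db\ge0.
\]
This holds for all such $\theta$ and both orderings, so $\Gamma_1(b,b)=\Gamma_2(b,b)$ almost everywhere. $\square$

\subsection{Proof of Proposition \ref{bounds}}

Equilibrium payoffs sum to $\E[V]-R$. Each is at least $0$, by withdrawing, and at least $\E[V]-h$, by bidding $h$. This gives both bounds.

The measure $\nu$ constructed above has mass $\sum_i\sigma_i(\Delta)=R$, so the lower bound is attained. Let $\rho_k$ be $\kappa_k$ minus the second marginal of $\pi_k$. We have $\kappa_k(\Delta)=h-P_k(\id)$ and $\mu_k(\Delta)=R-P_k(\id)$. Hence $\rho_k$ is an absolutely continuous measure of mass $h-R$.

Fix $\theta\in(0,h-R)$, and choose $x<h$ with $\rho_k\{w\le x\}\ge\theta$ for all $k$. Let $\bar\rho_k$ be the distribution of $y$ under $\rho_k$, conditional on $w\le x$. For each $i$, add to $\nu$ a product measure of mass $\theta/(n-1)$, under which $b_i$ is uniform on $[x,h]$ and each other $b_k$ has distribution $\bar\rho_k$. The new measure is absolutely continuous, and \eqref{down} still holds. The left-hand side of \eqref{up} increases by at most
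\[
\theta\,\bar\rho_k\{\delta(y)>x\}\le\rho_k\{w\le x<\delta(y)\}\le\rho_k\{w<\delta(y)\},
\]
which is the slack in the second inequality of \eqref{up}. So the new measure rationalizes the data, with $\E[V]=R+n\theta/(n-1)$. These numbers fill $(R,\bar V)$. $\square$

\section{Proofs from Section 6}

\subsection{Proof of Theorem \ref{iid}}

Measure bids by their ranks, so that $P(\delta)=\int_0^1p(\delta(q))\,dq$. Then \eqref{sym} reads
\begin{equation}\label{rank}
\iint_{S_\psi}\big[p'(w)-p'(y)\big]\,dy\,dw\ge(n-2)\int_0^{\psi(0)}p(q)\,dq.
\end{equation}
For the raise that moves $[s,t]$ to $t$ and fixes all other ranks, the left-hand side is
\[
(t-s)\big(p(s)+p(t)\big)-2\int_s^tp(q)\,dq.
\]
If the continuous function $p$ is not convex, it lies strictly above one of its chords on some interval $(s,t)$. The expression is then negative, and \eqref{rank} fails.

If $p$ is convex, the integrand in \eqref{rank} is nonnegative. Let $x=\psi(0)$. Since $S_\psi$ contains the triangle $\{0\le y\le w\le x\}$, the left-hand side is at least $xp(x)-2\int_0^xp$. Because $\beta$ is increasing, $n\int_0^xp\le\beta(x)x^n=xp(x)$. This proves \eqref{rank}.

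For two independent bids with distribution functions $G_1$ and $G_2$, Corollary \ref{coin} gives $G_1'G_2=G_2'G_1$ almost everywhere. So $G_1/G_2$ is constant on $(\ell,h]$, and it equals one at $h$. The first part now applies. $\square$

\section{Proofs from Section 7}

Let $\mathcal C$ be the set of distribution functions $F$ on $[0,1]$ that are convex on $[0,1)$ and have $F(0)=0$. An atom at $1$ is allowed. Write $f$ for the right derivative of $F$, and note that $f(q)\le1/(1-q)$.

\begin{lemma}\label{arc}
Let $\nu\ne0$ be a finite measure on $\mathcal C$, let $Z=F^{n/2}$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. If $\Theta(q)=\int_0^q\|Z'(t)\|\,dt$, then $\Theta^{2/n}$ is convex on $[0,1)$.
\end{lemma}

\begin{proof}
Replace each $F$ by $\varepsilon q+\int F(qs)\rho_\varepsilon(s)\,ds$, where $\rho_\varepsilon$ is a smooth probability density supported in $(1-\varepsilon,1)$. The new functions vanish at $0$ and are convex, positive and strictly increasing on $(0,1)$. They are smooth there, with derivatives bounded on compact sets uniformly in $F$. By dominated convergence, the corresponding functions $\Theta$ converge pointwise to the original one as $\varepsilon\to0$. So it suffices to treat the smooth case.

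Let $\tau=1-2/n$. Convexity of $F$ gives $ZZ''\ge\tau(Z')^2$. H\"older's inequality gives
\[
\int(Z')^2\,d\nu\le\Big(\int\frac{(Z')^3}{Z}\,d\nu\Big)^{2/3}\Big(\int Z^2\,d\nu\Big)^{1/3},
\]
and Minkowski's inequality gives $\|Z(q)\|\le\Theta(q)$. Therefore
\[
\Theta'\Theta''=\int Z'Z''\,d\nu\ge\tau\int\frac{(Z')^3}{Z}\,d\nu\ge\tau\frac{\|Z'\|^3}{\|Z\|}\ge\tau\frac{(\Theta')^3}{\Theta}.
\]
So $\Theta\Theta''\ge\tau(\Theta')^2$, which is convexity of $\Theta^{2/n}$.
\end{proof}

\subsection{Proof of Theorem \ref{mineral}: Necessity}

Take a sequence of models, indexed by $k$, whose bids are bounded by $\bar b$ and converge in distribution to $G$. In each, normalize the signals to have uniform marginal distributions. Let $F_v$ be their distribution function given $V=v$, and let $\beta_k$ be the strategy. Then $\beta_k$ is the quantile function of a bid, so $\beta_k\to\beta$ on $(0,1)$. A bidder can win for sure by bidding $\bar b$, so $\E[V]-\bar b\le\E[V]/n$, and hence $\E[V]\le2\bar b$.

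Let $\nu_k$ be the image of the measure $V\,d\Pr$ under the map $V\mapsto F_V$. These are uniformly bounded measures on the compact metrizable space of distributions on $[0,1]$. Along a subsequence, $\nu_k\to\nu$ weakly.

\medskip
\noindent\emph{Step 1: $\nu$ is carried by $\mathcal C$.} For $x\in(0,1)$ we have $\E[F_V(x)]=x$ and
\[
\E[F_V(x)^2]=\Pr\big(B_1\le\beta_k(x),\,B_2\le\beta_k(x)\big)\to x^2.
\]
By monotonicity, $F_V$ converges uniformly to the identity in probability. So there are sets $T_k$ of values, with $\Pr(V\in T_k)\to1$, such that $\sup_{v\in T_k}\sup_x|F_v(x)-x|\to0$. By Markov's inequality, for large $k$ we can choose $v_k\in T_k$ with $v_k\le8\bar b$. The values below $v_k$ and outside $T_k$ contribute at most $8\bar b\Pr(V\notin T_k)\to0$ to $\nu_k$.

Hence any $F$ in the support of $\nu$ is either uniform or a subsequential weak limit of functions $F_v$ with $v>v_k$. In the second case, monotone likelihood ratios give, for $0\le a<b<c<1$,
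\[
\big(F_v(b)-F_v(a)\big)\big(F_{v_k}(c)-F_{v_k}(b)\big)\le\big(F_v(c)-F_v(b)\big)\big(F_{v_k}(b)-F_{v_k}(a)\big).
\]
Passing to the limit at continuity points of $F$ shows that $F$ is convex on $(0,1)$. Taking $a=0$ shows that $F(b)/b$ is nondecreasing, so $F(0)=0$. Thus $F\in\mathcal C$.

\medskip
\noindent\emph{Step 2: The first-order condition.} Fix $0<q<r<1$ and $x\in(0,1)$. In model $k$, it is unprofitable for the signals in $[q,r]$ to bid $\beta_k(x)$. Every $F\in\mathcal C$ is continuous on $(0,1)$, so we can pass to the limit in this inequality:
\[
\int\Big[\frac{F(r)^n-F(q)^n}{n}-\big(F(r)-F(q)\big)F(x)^{n-1}\Big]\,d\nu\ge\int_q^rp(t)\,dt-(r-q)\,p(x).
\]
The right-hand side is the limit of the difference in expected payments, by weak convergence of the bounded bids. Divide by $r-q$ and let $r\downarrow q$. Dominated convergence gives
\[
\int f(q)\big[F(q)^{n-1}-F(x)^{n-1}\big]\,d\nu\ge p(q)-p(x).
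\]
For almost every $q$, both $p$ and $\nu$-almost every $F$ are differentiable at $q$. Dividing by $|x-q|$ and letting $x\to q$ from each side yields
\[
p'(q)=(n-1)\int f(q)^2F(q)^{n-2}\,d\nu=\frac{4(n-1)}{n^2}\,\|Z'(q)\|^2.
\]
In particular $\nu\ne0$. By Lemma \ref{arc} and continuity, $\Phi$ is convex on $[0,1]$. $\square$

\subsection{Proof of Theorem \ref{mineral}: Sufficiency}

Suppose that $\Phi$ is convex. Then $F=\Phi/\Phi(1)$ is a distribution function whose density $f$ is nondecreasing and positive on $(0,1)$. With $K=n^2\Phi(1)^n/(4(n-1))$, we have almost everywhere
\[
p'=(n-1)Kf^2F^{n-2},\qquad\xi(q)=Kf(q)^2\big(F(q)/q\big)^{n-2}.
\]
Use the second formula as the definition of $\xi$ on $(0,1)$. It is nondecreasing. It is not constant on any interval $(0,q)$, since otherwise $\beta$ would be constant there.

Fix $\varepsilon\in(0,\frac12]$. With probability $1-\varepsilon$, let $V=0$ and let the signals be i.i.d.\ uniform. With probability $\varepsilon$, let $V=K/\varepsilon$ and let the signals be i.i.d.\ with distribution $F$. Likelihood ratios are monotone. Define
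\begin{gather*}
\Gamma(q)=(1-\varepsilon)q^{n-1}+\varepsilon fF^{n-1},\qquad
\gamma(q)=(n-1)\big[(1-\varepsilon)q^{n-2}+\varepsilon f^2F^{n-2}\big],\\
\xi_\varepsilon=\frac{\xi}{1-\varepsilon+\varepsilon\xi/K},\qquad
\Lambda(t\mid q)=\exp\Big(-\int_t^q\frac{\gamma}{\Gamma}\Big),\qquad
\beta_\varepsilon(q)=\int_0^q\xi_\varepsilon(t)\,d\Lambda(t\mid q).
\end{gather*}
The last expression is the bid function of Milgrom and Weber (1982); I verify equilibrium directly. Since $f\ge F/q$, we have $\gamma/\Gamma\ge(n-1)/q$, so $\Lambda(\cdot\mid q)$ is a probability distribution on $[0,q]$ with a positive density. As $\xi_\varepsilon$ is nondecreasing and not constant near zero, $\beta_\varepsilon<\xi_\varepsilon$. Moreover $\xi_\varepsilon\gamma=p'$. Hence $\beta_\varepsilon$ is strictly increasing and satisfies, almost everywhere,
\begin{equation}\label{ode}
\beta_\varepsilon'\,\Gamma+\beta_\varepsilon\,\gamma=p'.
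\end{equation}

A bidder with signal $q$ who bids $\beta_\varepsilon(x)$ obtains a payoff proportional to $f(q)A(x)-C(x)$, where
\[
A=(K-\varepsilon\beta_\varepsilon)F^{n-1},\qquad C=(1-\varepsilon)\beta_\varepsilon x^{n-1}.
\]
Equation \eqref{ode} says that $f(x)A'(x)=C'(x)$. The derivative of the payoff in $x$ is therefore $(f(q)/f(x)-1)\,C'(x)$. This is nonnegative for $x<q$ and nonpositive for $x>q$. Bids outside the range of $\beta_\varepsilon$ do no better than its endpoints, so $\beta_\varepsilon$ is an equilibrium.

The bids are uniformly bounded, because $\beta_\varepsilon(\frac12)\le2\xi(\frac12)$ and, by \eqref{ode}, $\beta_\varepsilon'\le2^np'$ on $[\frac12,1]$. Fix $q<1$ and let $\varepsilon\to0$. On $(0,q]$, the functions $\xi_\varepsilon$ converge boundedly to $\xi$, and the density of $\Lambda(\cdot\mid q)$ converges pointwise to the probability density $(n-1)t^{n-2}/q^{n-1}$. By Scheff\'e's lemma,
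\[
\beta_\varepsilon(q)\to q^{1-n}\int_0^qp'(t)\,dt=\beta(q).
\]
The signals converge in total variation to independent uniform variables. Hence the bid distributions converge weakly to $G$. $\square$

\section{Proofs from Section 8}

\subsection{Proof of Proposition \ref{allpay}}

Let $H$ be the distribution function of $B_1$. In the all-pay auction, $e(b,x)=xH'(b)$. So $\sigma$ has density $H'(w)$ and $\kappa$ has density $H'(y)$. The derivation of \eqref{symS} is unchanged, and that condition becomes
\[
\iint_{S_\psi}\big[H'(y)-H'(w)\big]\,dy\,dw\ge(n-2)\int_0^{\psi(0)}b\,dH(b).
\]
For the raise that moves $[s,t]$ to $t$, the left-hand side equals
\[
\int_s^t(s+t-2b)\,dH(b)=2\int_s^tH(b)\,db-(t-s)\big(H(s)+H(t)\big).
\]
Its nonnegativity for all $s<t$ forces $H$ to be concave, as in the proof of Theorem \ref{iid}. For $s=0$ and $t=x$, the condition is $\int_0^x(x-nb)\,dH(b)\ge0$, which is the bound on the conditional mean.

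Conversely, if $H$ is concave, the integrand is nonnegative. The left-hand side for any raise is then at least its value on the triangle $\{0\le y\le w\le\psi(0)\}$, where the condition holds by the bound on the conditional mean. $\square$

\end{document}
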